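# Bayesian Online Optimization: Achievable Philosophers Beyond Optimal Stopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online problems whose input is generated by one of $K$ hidden worlds. The world is drawn from a known prior, and given the world the $n$ observations are independent. AmaniHamedani et al. (2026) approximate the Bayes-optimal policy (the philosopher) when the problem is optimal stopping, and they ask about other online problems. We answer this question for every problem with an explicit state space. If the total reward lies in $[0,1]$, a policy within $\varepsilon$ of the philosopher can be run in time $\exp(O(\varepsilon^{-2}\log^5(|\mathcal I|/\varepsilon)))$, where $|\mathcal I|$ is the input size. We assume nothing about convexity, mixing or separation of the worlds. To our knowledge, all earlier algorithms for this class take exponential time.

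The form of this bound is the right one. Under the randomized Exponential Time Hypothesis, even constant accuracy requires time $|\mathcal I|^{(\log|\mathcal I|)^{1-o(1)}}$, and inverse-polynomial accuracy is PSPACE-hard.

Our algorithm deliberately corrupts its own memory, redrawing a small random part of the history at the midpoint of each dyadic time interval. An entropy argument shows that this barely changes the problem. The noise makes the value-to-go functions nearly low-degree, so they can be learned by regression inside a recursion of depth $\log_2 n$.

## 1 Introduction

When the inputs of an online problem are independent with known distributions, dynamic programming solves it in time polynomial in the number of states. In practice the distributions are uncertain, and the inputs themselves are the evidence about them. The Bayesian treatment of this situation goes back at least to Scarf (1959). Its dynamic program must carry the posterior as part of the state, which makes it exponentially large.

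AmaniHamedani et al. (2026) proposed a Bayesian framework for online algorithms with a prior on $K$ worlds. They gave an approximation scheme for the Bayes-optimal *stopping* rule, and closed by asking whether other online problems admit similar algorithms. This paper takes up that question.

**Bayesian setup.** We keep their input model. A hidden world $H$ is drawn from a prior $\pi$ on $[K]$. Given $H$, the observations $X_1,\dots,X_n$ are independent, with identical distributions (the IID model) or arbitrary ones (the NON-IID model). We replace stopping by an arbitrary decision problem with finitely many states. Transitions may depend in any way on the state, the action and the current observation. Actions do not affect the observations.

This class includes multi-unit selection, online knapsack with an integer capacity, inventory control with fixed ordering costs and observed demand, and metrical task systems. Our bounds tolerate quasi-polynomially many states, so they also cover matching and network revenue management with polylogarithmically many resources.

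The next example shows that the posterior cannot be discretized, and suggests what to do instead.

**Example 1.** *Take $K=2n$ equally likely worlds $(i,v)$, with $i\in[n]$ and $v\in\{0,1\}$. In world $(i,v)$ we have $X_i=v$, and all other observations are fair bits. After a history $x\in\{0,1\}^n$, the posterior is uniform on the $n$ worlds $(i,x_i)$. The total variation distance between two posteriors is therefore the fraction of coordinates in which the histories differ. Any grid of posteriors with accuracy $1/10$ has $2^{\Omega(n)}$ points, and old observations matter as much as new ones. On the other hand, redrawing a $\gamma$ fraction of the history moves the posterior by at most $\gamma$.*

**Research questions.** With one world, every problem in our class is easy. With $K$ worlds, the known general methods enumerate histories or put a grid on the posteriors, and both take exponential time.

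> *If an online problem has a small dynamic program when the distributions are known, can its Bayes-optimal policy be approximated without an exponential blow-up?*

Optimal stopping in the IID model has a polynomial-time scheme, so one might hope that learning is computationally free.

> *What is the computational price of not knowing the world?*

### 1.1 Preview of Our Results

We write ON for the expected reward of the Bayes-optimal policy and normalize the total reward to lie in $[0,1]$. The formal statements are Theorems 2–4.

**Theorem 1 (Informal).** *For Bayesian online optimization in the NON-IID model:*

- *a policy with expected reward at least $\mathrm{ON}-\varepsilon$ can be run in time $\exp(O(\varepsilon^{-2}\log^5(|\mathcal I|/\varepsilon)))$;*
- *under the randomized Exponential Time Hypothesis, distinguishing $\mathrm{ON}=1$ from $\mathrm{ON}\le 1/10$ takes time $|\mathcal I|^{(\log|\mathcal I|)^{1-o(1)}}$;*
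- *distinguishing $\mathrm{ON}=1$ from $\mathrm{ON}\le 1-1/|\mathcal I|$ is PSPACE-hard.*

Thus the price of not knowing the world is quasi-polynomial. The algorithm also applies to arbitrary priors, with $\log K$ replaced by the mutual information between the world and the input, at the cost of one more factor $1/\varepsilon$ in the exponent (Corollary 1). It also solves the problem with no prior, where the worst of the $K$ worlds counts (Corollary 2).

Our guarantee is additive. For cost minimization this cannot be avoided, since the last item rules out every finite multiplicative factor. For optimal stopping itself, the scheme of AmaniHamedani et al. remains stronger: it is multiplicative and faster, and it permits general correlations.

### 1.2 Our Techniques and Contributions

**A surrogate problem.** A general policy makes $n$ decisions whose errors add up, so acting greedily calls for value-to-go estimates with error about $\varepsilon/n$. By our hardness result, such estimates are out of reach. We therefore change the problem once, by $O(\varepsilon)$, into a surrogate that *can* be solved to inverse-polynomial accuracy.

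The decision-maker keeps a copy of the history, which we call its memory. At the midpoint of each dyadic interval, it redraws each entry of the left half with a small probability $\gamma$, using a world sampled from the posterior. In the surrogate, nature generates the next observation from this corrupted memory. Each entry is exposed to noise at most $\log_2 n$ times, and all observations together carry at most $\ln K$ nats about the world. We deduce that the entire real and surrogate transcripts are within total variation distance $\sqrt{2\gamma\log_2 n\,\ln K}$. This bound holds for all policies at once.

**Learning the value-to-go.** In the surrogate, the value-to-go at a midpoint is a posterior average of noise operators applied to a bounded function. It is therefore close to a mixture of low-degree functions of the left half, however irregular the underlying problem is. We learn it by solving the right half on sampled histories. We then solve the left half with the learned function as its terminal reward. The recursion has depth $\log_2 n$ and quasi-polynomial branching.

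**Hardness.** We let the state act as the verifier of an interactive proof. The state is too small to remember the verifier's coins, so the hidden world stores short fingerprints of them. Conditional independence seems to prevent a world from storing a joint fingerprint of coins that arrive one at a time. We get around this by encoding a whole group of coins in the arrival time of a rare event.

### 1.3 Related Literature

**Philosopher inequalities.** For independent inputs with known distributions, approximation schemes are known for several structured problems (Fu et al., 2018; Anari et al., 2019). Online matching, which has exponentially many states, is PSPACE-hard to approximate within some constant factor (Papadimitriou et al., 2021). For correlated inputs, Chen and Goldberg (2018) treat optimal stopping. Cetin et al. (2025) obtain additive error $\varepsilon n$ for sparse packing problems by running gradient methods on a linear relaxation. These results use the structure of stopping or of convex packing, whereas our transitions are arbitrary.

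**Stochastic control.** Our model is a decision process with exogenous inputs (Sinclair et al., 2023) and a hidden static parameter. It is a subclass of latent, multi-model or multi-environment Markov decision processes (Kwon et al., 2021; Steimle et al., 2021; Bordais and Raskin, 2026). Approximate planning in the full class is NP-hard (Remark 2). Quasi-polynomial planning is known for partially observable processes under observability (Golowich et al., 2022) and under decodability (Dobson et al., 2026). In our setting, observations may be uninformative for long stretches and the world may never be identified.

**Borrowed tools.** Learning noise-stable functions from low-degree coefficients is due to Linial et al. (1993) and Klivans et al. (2004), and Blais et al. (2010) treat general product measures. Regression inside backward induction follows Longstaff and Schwartz (2001), and recursive sampling follows Kearns et al. (2002). Charging errors to the entropy of the prior is familiar from Russo and Van Roy (2016). Our reductions use the sum-check protocol (Lund et al., 1992), the proof of IP = PSPACE (Shamir, 1992; Shen, 1992), and routing as in Polishchuk and Spielman (1994). Condon et al. (1997) used spot checks of public coins to prove hardness for games against nature.

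## 2 Problem Formulation and Preliminaries

### 2.1 Bayesian Online Optimization

An instance $\mathcal I$ has an input model and a decision problem, both given by explicit tables.

The *input model* consists of a prior $\pi$ on $[K]$ and distributions $D_t^{(h)}$ on $[m]$, for $t\in[n]$ and $h\in[K]$. Nature draws $H\sim\pi$ and then draws $X_t\sim D_t^{(H)}$ independently.

The *decision problem* consists of states $\mathcal S$, an initial state $s_0$, actions $\mathcal U$, transition kernels $\tau_t$, and a payoff $g:\mathcal S\to[0,1]$. In step $t$, the decision-maker sees $X_t$, chooses $u_t\in\mathcal U$, and moves to $s_t\sim\tau_t(\cdot\mid s_{t-1},u_t,X_t)$. It sees the states but never $H$. Its reward is $g(s_n)$.

**Benchmark.** ON is the largest expected reward of any online policy, with no limit on computation.

**Remark 1.** Suppose that nonnegative rewards are collected along the way, with total at most 1. Round each reward down to a multiple of $\varepsilon/n$ and store the running total in the state. This changes every policy's value by at most $\varepsilon$. Costs are handled by taking one minus the total. A payoff that depends on $H$ is handled by a last step that has one action and whose observation is $H$.

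**Notation and assumptions.** Let $N=nm|\mathcal S||\mathcal U|$. We assume $K\ge2$ and, by adding idle steps, $n=2^L$ with $L\ge1$. We count arithmetic operations and draws from explicit distributions at unit cost.

Let $\Omega_t\subseteq[m]^t$ be the set of histories of positive probability. For $z\in\Omega_t$, let $\mu(\cdot\mid z)$ be the posterior of $H$, and let $P(\cdot\mid z)$ be the conditional law of later observations. We write $zy$ for concatenation. For a function $F$ of a state and a history, put $\|F\|(y)=\max_s|F(s,y)|$.

We write $\mathrm{Ent}$ for Shannon entropy in nats and $I$ for mutual information. With $\iota_t=I(H;X_t\mid X_{<t})$, conditional independence and the chain rule give
$$\iota_t=\mathrm{Ent}(X_t\mid X_{<t})-\mathrm{Ent}(X_t\mid H),\qquad \sum_t\iota_t=I(H;X)\le\ln K. \tag{1}$$

### 2.2 Noise Operator Preliminaries

Let $D=\bigotimes_{i\in B}D_i$ be a product measure on $[m]^B$, with $|B|\le n$. For $\gamma\in(0,1)$, the *noise operator* is $Tf(y)=\mathbb E f(y')$. Here $y'$ is obtained from $y$ by independently redrawing each coordinate from $D_i$ with probability $\gamma$. For an integer $d\ge1$ and $y,y'$ in the support of $D$, define
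$$\kappa(y,y')=\sum_{J\subseteq B,\ |J|\le d}\ \prod_{i\in J}(1-\gamma)\Big(\frac{\mathbb 1[y_i=y_i']}{D_i(y_i)}-1\Big).$$
This is a sum of elementary symmetric polynomials, so it can be evaluated in $O(n^2)$ operations. The following standard estimate is proved in Appendix A.1.

**Lemma 1.** *Let $(Y^j,W^j)$, $j\in[M]$, be independent copies of $(Y,W)$, where $Y\sim D$ and $W\in[0,1]$. Let $f(y)=\mathbb E[W\mid Y=y]$ and $\hat f(y)=\frac1M\sum_j\kappa(y,Y^j)W^j$. Then*
$$\mathbb E\,\|\hat f-Tf\|_{L^2(D)}^2\le(1-\gamma)^{2d}+(nm)^d/M.$$

## 3 Approximation Algorithms

This section proves our main result.

**Theorem 2.** *For every instance and every $0<\varepsilon<1$, there is a randomized online policy with expected reward at least $\mathrm{ON}-\varepsilon$ and total running time*
$$K^{O(\varepsilon^{-2}\log^2 n\,\log^2(N/\varepsilon))}.$$
*In the same time, one can compute a number that is within $\varepsilon$ of $\mathrm{ON}$ with probability at least $3/4$.*

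Two extensions are proved in Appendix A.

**Corollary 1 (Arbitrary priors).** *Let the prior be arbitrary, with a sampler that returns the tables of $D^{(h)}$ for $h\sim\pi$. Given a bound $\mathcal J\ge\max\{1,I(H;X)\}$, a policy with expected reward at least $\mathrm{ON}-\varepsilon$ can be run in time $\exp(O(\varepsilon^{-3}\mathcal J\log^2n\log^2(N/\varepsilon)))$.*

For example, if a hidden regime among $K$ switches at most $r\ge1$ times, we may take $H$ to be its whole path and $\mathcal J=O(r\log(nK))$.

**Corollary 2 (No prior).** *Let $r_h(\mathcal A)$ be the expected reward of policy $\mathcal A$ in world $h$. Within the time bound of Theorem 2, one can run a policy whose expected reward in every world is at least $\sup_{\mathcal A}\min_h r_h(\mathcal A)-\varepsilon$.*

Section 3.1 defines the surrogate and compares it with the real problem. Section 3.2 gives its dynamic program, and Section 3.3 solves that program. Section 3.4 builds the policy. Throughout, we set
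$$\gamma=\frac{\varepsilon^2}{32L\ln K},\qquad \eta=\frac{\varepsilon}{8Ln},\qquad d=\Big\lceil\frac1\gamma\ln\frac{2|\mathcal S|}{\eta}\Big\rceil,\qquad M=\Big\lceil\frac{2|\mathcal S|(nm)^d}{\eta^2}\Big\rceil .$$

### 3.1 A Surrogate Problem via Memory Refreshes

An interval $(a,b]=\{a+1,\dots,b\}\subseteq[n]$ is *dyadic* if $b-a$ is a power of two that divides $a$. Each $c\in[n-1]$ is the midpoint of exactly one dyadic interval $(a,b]$ of length at least two. We call its left half $B_c=(a,c]$ the *block* of $c$. Every time lies in at most $L$ blocks.

The *memory* is a word that starts empty, and $X_t$ is appended to it in step $t$. After the action in each step $c<n$, the memory is refreshed.

> **Refresh at time $c$, with current memory $y$.**
> 1. Form $A_c\subseteq B_c$ by including each element independently with probability $\gamma$.
> 2. Draw $h\sim\mu(\cdot\mid y)$. If $y\notin\Omega_c$, draw $h\sim\pi$ instead.
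> 3. For each $i\in A_c$, overwrite entry $i$ with an independent draw $Z_{c,i}\sim D_i^{(h)}$.

Let $Y^t$ be the memory just after $X_t$ is appended, and let $\bar Y^t$ be the memory after the following refresh, with $\bar Y^0$ empty. The *transcript* is
$$\omega=(X_1,A_1,Z_1,X_2,A_2,Z_2,\dots,X_n).$$
The worlds drawn during refreshes are not part of it. We compare two laws of $\omega$ that use the same refresh rule.

- Under the *real* law $\mathbb P$, given the past, $X_t\sim P(\cdot\mid X_{<t})$.
- Under the *surrogate* law $\mathbb Q$, given the past, $X_t\sim P(\cdot\mid\bar Y^{t-1})$.

Under $\mathbb Q$, the memory always belongs to $\Omega_t$.

**Lemma 2.** $\mathrm{TV}(\mathbb P,\mathbb Q)\le\sqrt{2\gamma L\,I(H;X)}\le\varepsilon/4$.

**Proof.** We compare both laws with a third law $\mathbb C$, in which one common world produces every draw. Under $\mathbb C$, we draw $H\sim\pi$ and, independently, the sets $A_c$. Given these, all $X_t\sim D_t^{(H)}$ and $Z_{c,i}\sim D_i^{(H)}$ are independent.

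Once the sets are fixed, each entry of the memory is one specific earlier draw. Hence the following holds under $\mathbb C$, conditionally on the sets:

$(\ast)$ *The memory at any moment has the same joint law with $H$ as a true history of that length. Given $H$, it is independent of all later draws.*

*Step 1: $\mathrm{KL}(\mathbb C\,\|\,\mathbb P)\le\gamma L\,I(H;X)$.* Extend $\mathbb P$ to $(H,\omega)$, where $H$ is the world that generates $X$. Then
$$\frac{\mathbb C(H,\omega)}{\mathbb P(H,\omega)}=\prod_{c<n}\frac{\prod_{i\in A_c}D_i^{(H)}(Z_{c,i})}{q(Z_c\mid Y^c,A_c)},\qquad q(z\mid y,A)=\sum_h\mu(h\mid y)\prod_{i\in A}D_i^{(h)}(z_i).$$
By $(\ast)$, $q$ is the conditional law of $Z_c$ given $(Y^c,A_c)$ under $\mathbb C$. Given $A_c=A$, the logarithm of the $c$-th factor therefore has $\mathbb C$-expectation
$$\mathrm{Ent}(Z_c\mid Y^c)-\sum_{i\in A}\mathrm{Ent}(X_i\mid H)\ \le\ \sum_{i\in A}\big[\mathrm{Ent}(Z_{c,i}\mid Y^c_{<i})-\mathrm{Ent}(X_i\mid H)\big]\ =\ \sum_{i\in A}\iota_i .$$
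The inequality holds because entropy is subadditive and can only grow when we condition on less. The equality follows from (1), since $(Y^c_{<i},Z_{c,i})$ is distributed as $(X_{<i},X_i)$.

Each $i$ lies in at most $L$ blocks and is selected from each with probability $\gamma$. Summing over $c$ bounds the divergence by $\gamma L\sum_i\iota_i$. Discarding $H$ can only decrease it.

*Step 2: $\mathrm{KL}(\mathbb C\,\|\,\mathbb Q)=\mathrm{KL}(\mathbb C\,\|\,\mathbb P)$ as laws of $\omega$.* The refresh factors of $\mathbb P$ and $\mathbb Q$ cancel. The difference between the two divergences is thus
$$\sum_t\mathbb E_{\mathbb C}\big[\ln P(X_t\mid X_{<t})-\ln P(X_t\mid\bar Y^{t-1})\big].$$
Every term vanishes, because $(\bar Y^{t-1},X_t)$ and $(X_{<t},X_t)$ have the same law by $(\ast)$.

By Pinsker's inequality, each of $\mathbb P$ and $\mathbb Q$ is within distance $\sqrt{\gamma L\,I(H;X)/2}$ of $\mathbb C$. The triangle inequality and (1) finish the proof. ∎

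A *transcript policy* chooses $u_t$ from the transcript up to $X_t$, the earlier states and private coins. For a fixed $\omega$, its expected reward is a number in $[0,1]$ that does not depend on the law of $\omega$. Lemma 2 therefore gives, for every transcript policy,
$$\big|\mathbb E_{\mathbb P}\,g(s_n)-\mathbb E_{\mathbb Q}\,g(s_n)\big|\le\varepsilon/4. \tag{2}$$
Under $\mathbb P$, the decision-maker can generate the refreshes by itself. So transcript policies are ordinary randomized policies, and the best of them earns exactly ON. If $V$ denotes the best value under $\mathbb Q$, then
$$|V-\mathrm{ON}|\le\varepsilon/4. \tag{3}$$

### 3.2 The Surrogate Dynamic Program

For a function $G(s,y)$, let $\mathcal R_cG(s,y)=\mathbb E[G(s,\bar Y^c)\mid Y^c=y]$. Let $B_c=(a,c]$, and let $T_h$ be the noise operator of $\bigotimes_{i\in B_c}D_i^{(h)}$. For $z\in\Omega_a$ and $zy\in\Omega_c$,
$$\mathcal R_cG(s,zy)=\sum_h\mu(h\mid zy)\ T_h[G(s,z\,\cdot)](y). \tag{4}$$
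Here and below, terms with $\mu(h\mid zy)=0$ are omitted.

For a dyadic interval $(a,b]$, we define an operator $\Gamma_{a,b}$. It maps a terminal reward $F(s_b,Y^b)$ to the optimal value given $(s_a,\bar Y^a)$. For a single step,
$$\Gamma_{a,a+1}F(s,z)=\sum_xP(x\mid z)\max_u\sum_{s'}\tau_{a+1}(s'\mid s,u,x)\,F(s',zx).$$
For a longer interval with midpoint $c$, set $\Gamma_{a,b}=\Gamma_{a,c}\,\mathcal R_c\,\Gamma_{c,b}$. Under $\mathbb Q$, the pair of state and memory is a controlled Markov chain. Backward induction gives $V=\Gamma_{0,n}g(s_0,\emptyset)$.

**Lemma 3.** *Let $(a,b]$ be dyadic, let $z\in\Omega_a$, and let $Y\sim P(\cdot\mid z)$ on $(a,b]$.*

*(i) Under $\mathbb Q$, given any past with $\bar Y^a=z$, the memory $Y^b$ is distributed as $zY$.*

*(ii) For all $F$ and $F'$, we have $\|\Gamma_{a,b}F-\Gamma_{a,b}F'\|(z)\le\mathbb E\,\|F-F'\|(zY)$.*

**Proof.** Both claims are immediate for a single step. For a longer interval, the refresh at the midpoint $c$ leaves $z$ untouched. It also preserves the law $P(\cdot\mid z)$ on $(a,c]$. Indeed, drawing $h$ from the posterior produces the true joint law of the world and the block given $z$. Given $h$, redrawing coordinates preserves the product measure.

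Claim (i) now follows by induction on the length. For (ii), apply the induction hypothesis to the left half. Then use $\|\mathcal R_cG-\mathcal R_cG'\|\le\mathcal R_c\|G-G'\|$ and the invariance just shown, and apply the induction hypothesis to the right half. ∎

### 3.3 Efficient Implementation

In the routines below, $z\in\Omega_a$, and $F$ takes values in $[0,1]$. It is defined on all states and all extensions of $z$ in $\Omega_b$. We write $\kappa_h$ for the kernel of Section 2.2 for world $h$ on the block $(a,c]$, and $\operatorname{clip}$ for projection onto $[0,1]$. Every call uses fresh randomness.

> **Algorithm 1: Recursive value estimation**
>
> $\mathrm{Value}(a,b,z,F)$, which returns a vector in $[0,1]^{\mathcal S}$:
> 1. If $b=a+1$, compute and return $(\Gamma_{a,b}F(s,z))_{s\in\mathcal S}$.
> 2. Otherwise let $c=(a+b)/2$ and $F'=\mathrm{Fit}(a,b,z,F)$. Return $\mathrm{Value}(a,c,z,F')$.
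>
> $\mathrm{Fit}(a,b,z,F)$, with $c=(a+b)/2$, which returns a function:
> 1. For each $h$ with $\mu(h\mid z)>0$ and each $j\in[M]$, draw $Y^{h,j}$ from world $h$ on $(a,c]$. Set $W^{h,j}=\mathrm{Value}(c,b,zY^{h,j},F)$.
> 2. Store these samples and return
> $$F'(s,zy)=\sum_h\mu(h\mid zy)\,\operatorname{clip}\Big(\frac1M\sum_{j}\kappa_h(y,Y^{h,j})\,W^{h,j}(s)\Big).$$

Evaluating $F'$ uses only the stored samples and makes no further calls. This is what keeps the depth of the recursion at $L$.

**Lemma 4.** *Let $b-a=2^\ell$, and fix $z$ and $F$.*

*(i) $\mathbb E\max_s|\mathrm{Value}(a,b,z,F)(s)-\Gamma_{a,b}F(s,z)|\le(2^\ell-1)\eta$.*

*(ii) If $\ell\ge1$, let $F'=\mathrm{Fit}(a,b,z,F)$, and let $Y\sim P(\cdot\mid z)$ on $(a,c]$ be independent of $F'$. Then $\mathbb E\,\|F'-\mathcal R_c\Gamma_{c,b}F\|(zY)\le2^{\ell-1}\eta$.*

**Proof.** We use induction on $\ell$. For $\ell=0$, claim (i) is trivial. Let $\ell\ge1$ and put
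$$G=\Gamma_{c,b}F,\qquad \tilde G(s,zy)=\mathbb E[\mathrm{Value}(c,b,zy,F)(s)].$$
By the induction hypothesis, $|\tilde G-G|\le(2^{\ell-1}-1)\eta$ everywhere. Since $\mathcal R_c$ is an average, the same bound holds for $|\mathcal R_c\tilde G-\mathcal R_cG|$.

Let $\Delta_h(s,y)$ be the clipped term for world $h$ minus $T_h[\tilde G(s,z\,\cdot)](y)$. Clipping does not increase the error, because the target lies in $[0,1]$. Apply Lemma 1 to each state. For $Y$ drawn from world $h$, we obtain
$$\mathbb E\max_s|\Delta_h(s,Y)|\le\Big(\sum_s\mathbb E\,\Delta_h(s,Y)^2\Big)^{1/2}\le\Big(|\mathcal S|\,e^{-2\gamma d}+\frac{|\mathcal S|(nm)^d}{M}\Big)^{1/2}\le\eta .$$
By Bayes' rule, $P(y\mid z)\,\mu(h\mid zy)=\mu(h\mid z)\prod_{i\in(a,c]}D_i^{(h)}(y_i)$. Together with (4), this gives
$$\mathbb E\,\|F'-\mathcal R_c\tilde G\|(zY)\le\sum_h\mu(h\mid z)\,\eta=\eta .$$
Adding the two errors proves (ii).

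For (i), condition on $F'$. By induction, the call on the left half differs from $\Gamma_{a,c}F'(\cdot,z)$ by at most $(2^{\ell-1}-1)\eta$ in expectation. By Lemma 3(ii) and claim (ii), $\Gamma_{a,c}F'$ differs from $\Gamma_{a,c}\mathcal R_cG=\Gamma_{a,b}F$ at $z$ by at most $2^{\ell-1}\eta$ in expectation. The sum is $(2^\ell-1)\eta$. ∎

### 3.4 Completing the Proof of Theorem 2

The policy follows the same recursion on the observations that actually arrive.

> **Algorithm 2: The online policy.** Run $\mathrm{Play}(0,n,g)$.
>
> $\mathrm{Play}(a,b,F)$, with current state $s$ and memory $z$:
> 1. If $b=a+1$, observe $X_b$ and append it to the memory. Take an action $u$ that maximizes $\sum_{s'}\tau_b(s'\mid s,u,X_b)F(s',zX_b)$.
> 2. Otherwise let $c=(a+b)/2$ and $F'=\mathrm{Fit}(a,b,z,F)$. Run $\mathrm{Play}(a,c,F')$, refresh the memory, and run $\mathrm{Play}(c,b,F)$.
>
> If the memory ever has probability zero, act arbitrarily from then on.

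**Lemma 5.** *Let $b-a=2^\ell$. Under $\mathbb Q$, given everything before a call $\mathrm{Play}(a,b,F)$ with state $s$ and memory $z$,*
$$\mathbb E\,F(s_b,Y^b)\ge\Gamma_{a,b}F(s,z)-\ell\,2^\ell\eta .$$

We first deduce the theorem.

**Proof of Theorem 2.** By Lemma 5, the policy earns at least $V-Ln\eta=V-\varepsilon/8$ under $\mathbb Q$. By (2) and (3), it earns at least $\mathrm{ON}-5\varepsilon/8$ in the real problem.

By Lemma 4(i), $\mathrm{Value}(0,n,\emptyset,g)(s_0)$ differs from $V$ by at most $n\eta\le\varepsilon/8$ in expectation. By Markov's inequality and (3), it is within $3\varepsilon/4$ of ON with probability at least $3/4$.

A call to Value spawns at most $KM+1$ calls on intervals of half the length. Evaluating a fitted function costs $KM\operatorname{poly}(N)$. The policy calls Fit $n-1$ times. The total time is therefore at most $(KM+1)^{L+1}\operatorname{poly}(N)$. Finally,
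$$\ln(KM)=O\big(d\ln(N/\varepsilon)\big)=O\big(\varepsilon^{-2}L\ln K\,\ln^2(N/\varepsilon)\big),$$
which gives the stated bound. ∎

**Proof of Lemma 5.** Write $e_\ell=\ell2^\ell\eta$. For $\ell=0$, the action is optimal. For $\ell\ge1$, let $G=\Gamma_{c,b}F$ and $\delta=\mathbb E\,\|F'-\mathcal R_cG\|(Y^c)$. Under $\mathbb Q$, the transcript is independent of the samples used by Fit. Hence Lemmas 3(i) and 4(ii) give $\delta\le2^{\ell-1}\eta$. Now
$$\begin{aligned}
\mathbb E\,F(s_b,Y^b)&\ge\mathbb E\,G(s_c,\bar Y^c)-e_{\ell-1}=\mathbb E\,\mathcal R_cG(s_c,Y^c)-e_{\ell-1}\\
&\ge\mathbb E\,F'(s_c,Y^c)-\delta-e_{\ell-1}\\
&\ge\mathbb E\,\Gamma_{a,c}F'(s,z)-\delta-2e_{\ell-1}\\
&\ge\Gamma_{a,b}F(s,z)-2\delta-2e_{\ell-1}.
\end{aligned}$$
The first and third inequalities are the induction hypothesis for the two halves, and the last is Lemma 3(ii). Since $2\delta+2e_{\ell-1}\le e_\ell$, the induction is complete. ∎

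The algorithm does not rely on long numbers. Rounding the outputs of Value to precision $\eta$ changes the error bounds only by a constant factor. With a rational $\gamma$, the time bound then holds for bit operations, up to a factor $\operatorname{poly}(|\mathcal I|)$.

## 4 Hardness of Approximation

We now show that Theorem 2 cannot be improved to a polynomial-time scheme, or to a polylogarithmic dependence on $1/\varepsilon$ in the exponent.

The *randomized Exponential Time Hypothesis* states that no randomized algorithm decides 3-SAT with $q$ clauses in time $2^{o(q)}$. The version with clauses follows from the version with variables by the sparsification lemma (Impagliazzo et al., 2001).

**Theorem 3.** *Assume the randomized Exponential Time Hypothesis, and let $c>0$. No randomized algorithm with running time $|\mathcal I|^{(\log|\mathcal I|)^{1-c}}$ distinguishes $\mathrm{ON}=1$ from $\mathrm{ON}\le1/10$.*

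**Theorem 4.** *It is PSPACE-hard to distinguish $\mathrm{ON}=1$ from $\mathrm{ON}\le1-1/|\mathcal I|$.*

Both theorems apply to policies too, since a policy can be evaluated by simulation. If we read $1-g$ as a cost, Theorem 4 shows that deciding whether the optimal cost is zero is PSPACE-hard. In both reductions the transitions are deterministic, and it suffices to consider deterministic policies.

### 4.1 Proof of Theorem 3

Let $\varphi$ be a 3-CNF formula with $q$ clauses, where $q$ is large. Let $w=2^k$ be the least power of two with $w^2\ge4q$.

*Step 1: a polynomial with few interactions between groups.* Take $w^2$ slots, addressed by $\{0,1\}^{2k}$, and divide them into consecutive runs of four. Place the literals of each clause in a run of their own. Let $\sigma$ be a permutation whose cycles are the sets of slots holding the same variable, with unused slots fixed.

We use the routing theorem of Beneš (1964). Every permutation of $\{0,1\}^{2k}$ can be written in polynomial time as $\sigma_{\lambda-1}\circ\dots\circ\sigma_0$, with $\lambda=4k-1$, where each $\sigma_\ell$ can change only one fixed address bit.

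Apply this to $\sigma$. Introduce a Boolean variable $z_{\ell,i}$ for each layer $\ell\in\mathbb Z_\lambda$ and slot $i$. Require $z_{\ell,i}=z_{\ell+1,\sigma_\ell(i)}$, and impose the clauses on layer 0. This system has $\nu=\lambda w^2$ variables, and it is satisfiable exactly when $\varphi$ is.

Let $\Phi$ be the product of the multilinear indicator polynomials of all constraints. It has degree at most 3 in each variable. The sum $\Sigma$ of $\Phi$ over $\{0,1\}^\nu$ lies in $[0,2^\nu]$ and is zero exactly when $\varphi$ is unsatisfiable.

Cut each layer into $w$ *groups* of $w$ consecutive slots, giving $\beta=\nu/w$ groups. Each clause lies inside one group. Each group shares equalities with at most two groups in each adjacent layer. Therefore $\Phi=\prod_e\Phi_e$, where each factor depends on two groups and each group occurs in at most four factors.

For each prime $p\in[\nu^2,2\nu^2]$, we will build an instance with $\mathrm{ON}=1$ if $p\mid\Sigma$ and $\mathrm{ON}\le1/10$ otherwise. There are more than $\nu$ such primes, so $\Sigma=0$ exactly when all of them divide $\Sigma$.

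*Step 2: the sum-check protocol.* Order the variables group by group, and work in $\mathbb F_p$. For an assignment $r$ to an initial segment of the variables, let $\Sigma(r)$ be the sum of $\Phi$ over its Boolean completions. The verifier holds a *claim* $v$ about $\Sigma(r)$, starting with $r$ empty and $v=0$.

To process a group, it takes coins $y\in\mathbb F_p^w$ and polynomials $f_1,\dots,f_w$ of degree at most 3. It checks that
$$f_1(0)+f_1(1)=v,\qquad f_j(0)+f_j(1)=f_{j-1}(y_{j-1})\quad(2\le j\le w), \tag{5}$$
and it adopts $f_w(y_w)$ as the claim about $\Sigma(ry)$.

If the old claim is true, the polynomials $f_j=\Sigma(r,y_{<j},\cdot)$ pass (5) and give a true new claim. Suppose instead that the old claim is false, $y$ is uniform, and each $f_j$ depends only on $y_{<j}$. To pass (5) with a true new claim, some incorrect $f_j$ must agree with the correct polynomial at $y_j$. This has probability at most $3w/p$.

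*Step 3: the instance.* Each group has $J=\lceil3\ln\nu\rceil$ *trials*. Each trial has an independent *key*, made of four uniformly random distinct points $\xi_1,\dots,\xi_4\in\mathbb F_p$ and four independent uniform values $\zeta_1,\dots,\zeta_4\in\mathbb F_p$. The world is the list of all keys. Put $\psi_y(\xi)=\sum_iy_i\xi^{i-1}$. A key determines the set
$$C=\{y\in\mathbb F_p^w:\ \psi_y(\xi_j)=\zeta_j\text{ for }j=1,\dots,4\},\qquad |C|=p^{w-4}.$$

In the first phase, we run the trials group by group. A trial scans all $y\in\mathbb F_p^w$ in lexicographic order and spends two steps on each.

1. The observation is blank, and the decision-maker writes a tuple $(f_1,\dots,f_w)$ into the state. After the first point of the scan, the state accepts a change to $f_j$ only if $y_{<j}$ has just changed.
2. The observation is a bit. It equals 1 with probability $1/|C|$ if $y\in C$, and it equals 0 otherwise. At the first 1 of the trial, the state saves $y$ and the current tuple.

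A trial *succeeds* if exactly one of its bits is 1. At the end of a group's first successful trial, the state checks (5) on the saved data, updates the claim, and records the index of the trial. It then erases the saved data and ignores the group's remaining trials. We call this saved $y$ the group's *coins*.

In the second phase, we spend two steps on each factor $\Phi_e$.

1. The observation is blank, and the decision-maker writes two vectors, which it asserts to be the coins of the two groups in $\Phi_e$.
2. The observation reveals the next unused pair $(\xi_j,\zeta_j)$ of every key of these two groups. For each written vector $y'$, the state checks $\psi_{y'}(\xi_j)=\zeta_j$ using the recorded trial. It then multiplies a running product by the value of $\Phi_e$ on the written vectors.

The last check is that the product equals the claim. The reward is 1 if all checks pass or if some group has no successful trial. Otherwise it is 0.

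Given the world, the observations are independent, as the model requires. There are at most $p^{8J\beta}$ worlds and $O(\beta Jp^w)$ steps. A state, action or observation consists of $O(w)$ field elements and at most $\beta$ trial indices. Since $\beta=O(w\log w)$, the instance has size $2^{O(w\log^3w)}$ and can be written down in such time.

*Step 4: analysis.* If $p\mid\Sigma$, the decision-maker can always write the correct polynomials and the true coins. Hence $\mathrm{ON}=1$.

Suppose that $p\nmid\Sigma$. Whatever its key, a trial succeeds with probability $(1-1/|C|)^{|C|-1}\ge1/e$. For each $y$ and each choice of the four points, exactly one choice of the four values puts $y$ in $C$. So, given success, the position $y$ is uniform, the points are independent of $y$, and $\zeta_j=\psi_y(\xi_j)$. Different trials are independent. We bound three bad events.

- *Some group has no successful trial.* This has probability at most $\beta(1-1/e)^J\le\beta/\nu=1/w$.
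- *Some false claim passes (5) and becomes true.* Condition on which trial of the group is the first to succeed, and on the history before that trial. The tuples written while all bits are 0 make each $f_j$ a fixed function of $y_{<j}$. The saved tuple is the one at the uniform position $y$. By Step 2, the total probability over all groups is at most $3\nu/p$.
- *Some incorrect vector passes its check in the second phase.* When the vector is written, the relevant point $\xi_j$ is uniform on at least $p-3$ elements. Two distinct polynomials $\psi_y,\psi_{y'}$ agree at fewer than $w$ points. There are at most $4\beta$ checks, so the total probability is at most $4\nu/(p-3)$.

Suppose that no bad event occurs and all checks before the last one pass. Then the final claim is false, while the product equals the true value of $\Phi$ at the coins. The last check fails. Hence $\mathrm{ON}\le1/w+3\nu/p+4\nu/(p-3)\le1/10$.

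Since $w=O(\sqrt q)$, the algorithm excluded by the theorem would solve each instance in time $2^{o(q)}$. Running it for every prime, with repetition to reduce the error, would decide $\varphi$ in time $2^{o(q)}$. ∎

### 4.2 Proof of Theorem 4

We start from a quantified 3-CNF formula. We may assume that each variable occurs at most three times. To arrange this, replace the occurrences of a variable by new innermost existential variables, and tie them to it by a cycle of implications.

For such formulas, the protocol of Shen (1992), over a prime field $\mathbb F_p$ of polynomial size, has the following properties.

- It has polynomially many rounds on a fixed schedule. In each round, the prover sends a univariate polynomial of degree at most 3 and the verifier draws a public uniform coin in $\mathbb F_p$.
- The verifier stores $O(1)$ field elements and otherwise only looks up earlier coins. There is one look-up per degree-reduction round, and at most three per clause in the final evaluation.
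- True formulas are accepted with probability 1, and false formulas with probability at most $1/2$.

Let $q$ be the number of look-ups. In our instance, the state runs the verifier, the prover's messages are actions, and the coins are observations. At each look-up, the decision-maker writes the value that the verifier will use, and an *audit* observation follows.

There is a world $0$ with prior probability $1/(q+1)$. The remaining mass is spread equally over worlds $(j,\rho)\in[q]\times\mathbb F_p$. In world $(j,\rho)$, both the coin requested by look-up $j$ and the $j$-th audit equal $\rho$. All other coins are uniform and all other audits are blank, as they all are in world 0. The reward is 1 if the verifier accepts and no audit contradicts the value just written, and it is 0 otherwise.

The observations are independent given the world. Their overall law has a simple description: the coins are independent and uniform, and an independent uniform $j\in\{0,\dots,q\}$ selects which look-up, if any, is audited.

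If the formula is true, honest play earns 1. If it is false, consider a policy's play when all audits are blank. Its messages define a prover, and for at least half of the coin sequences the true verifier rejects this prover. Fix such a sequence. If all written values are correct, the reward is 0 when $j=0$. Otherwise, the reward is 0 when $j$ is the first incorrect look-up. Hence
$$\mathrm{ON}\le1-\frac1{2(q+1)}\le1-\frac1{|\mathcal I|},$$
because $|\mathcal I|\ge K=1+qp\ge2(q+1)$. ∎

**Remark 2 (The model's assumptions are needed).** If observations may be arbitrarily correlated, we can audit every look-up in the proof above. Distinguishing $\mathrm{ON}=1$ from $\mathrm{ON}\le1/2$ is then PSPACE-hard, even though all conditional probabilities are easy to compute.

If actions may affect observations, the problem contains maximum coverage. Let $H$ be a uniform element, let each action test whether $H$ lies in a chosen set, and pay 1 if some test is positive. The optimal value is the largest fraction of elements that $n$ sets can cover. It is NP-hard to distinguish value 1 from value at most $1-1/e+\delta$, for any fixed $\delta>0$ (Feige, 1998).

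## 5 Conclusion and Open Questions

For every online problem with an explicit state space and exogenous, conditionally independent inputs, the philosopher can be approximated additively in quasi-polynomial time. Under the randomized Exponential Time Hypothesis, polynomial time does not suffice. The algorithm uses no structure of the decision problem. It uses only that the world can be described in few bits, so that a little noise on the history does no harm. The exponents are too large for practical use, and several questions remain.

- *The exponent.* For constant $\varepsilon$, the logarithm of the best running time lies between roughly $\log^2|\mathcal I|$ and $\log^5|\mathcal I|$. Where in this range is it?
- *The IID model.* Theorem 2 covers this model, but our lower bounds use distributions that vary with time. Is there a polynomial-time scheme for identically distributed observations?
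- *Multiplicative guarantees for rewards.* Theorem 2 gives a $(1-\varepsilon)$-approximation in quasi-polynomial time whenever ON is at least inverse-polylogarithmic. We do not know whether this is possible when ON is much smaller.

## Appendix A: Omitted Proofs

### A.1 Proof of Lemma 1

Choose an orthonormal basis $1=\chi_{i,0},\chi_{i,1},\dots$ of each space $L^2(D_i)$. The products $\chi_\sigma=\prod_i\chi_{i,\sigma_i}$ form an orthonormal basis of $L^2(D)$. Let $|\sigma|$ be the number of nonconstant factors. Then $T\chi_\sigma=(1-\gamma)^{|\sigma|}\chi_\sigma$, and at most $(nm)^d$ indices have $|\sigma|\le d$.

Since $\sum_{k\ge1}\chi_{i,k}(x)\chi_{i,k}(x')=\mathbb 1[x=x']/D_i(x)-1$, we have
$$\kappa(y,y')=\sum_{|\sigma|\le d}(1-\gamma)^{|\sigma|}\chi_\sigma(y)\chi_\sigma(y').$$
For $|\sigma|\le d$, the coefficient of $\chi_\sigma$ in $\hat f$ is thus an unbiased estimate of its coefficient in $Tf$. Its variance is at most $\mathbb E[\chi_\sigma(Y)^2W^2]/M\le1/M$. For $|\sigma|>d$, the coefficients of $\hat f$ vanish, and those of $Tf$ have squared sum at most $(1-\gamma)^{2d}\|f\|_2^2\le(1-\gamma)^{2d}$. Parseval's identity gives the claim. ∎

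### A.2 Proof of Corollary 1

We use the soft-covering argument of Han and Verdú (1993). Let $P_h$ be the law of $X$ in world $h$, let $P$ be the mixture, and put $\ell(h,x)=P_h(x)/P(x)$. Sample $K$ worlds from the prior, and let $\hat P$ be their uniform mixture.

We have $\mathbb E\ln\ell(H,X)=I(H;X)$ and $\Pr[\ell(H,X)<e^{-t}]\le e^{-t}$. So the positive part of $\ln\ell(H,X)$ has mean at most $\mathcal J+1$. For $\lambda=8(\mathcal J+1)/\varepsilon$, it follows that $\Pr[\ell(H,X)>e^\lambda]\le\varepsilon/8$.

Delete from each $P_h$ the mass on which $\ell>e^\lambda$. This removes expected mass at most $\varepsilon/8$ from each of $P$ and $\hat P$. For fixed $x$, the remaining probability has second moment at most $e^\lambda P(x)^2$ over $h\sim\pi$. Its average over $K$ samples therefore has standard deviation at most $P(x)\sqrt{e^\lambda/K}$. Summing over $x$ gives
$$\mathbb E\,\mathrm{TV}(P,\hat P)\le\frac\varepsilon8+\frac12\sqrt{e^\lambda/K}\le\frac\varepsilon4\qquad\text{for }K=\lceil16e^\lambda/\varepsilon^2\rceil .$$

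Apply Theorem 2 to $\hat P$ with accuracy $\varepsilon/2$. Every policy's value changes by at most $\mathrm{TV}(P,\hat P)$ between the two input laws, so the expected loss is at most $\varepsilon/2+2\cdot\varepsilon/4$. The time bound follows from $\ln K=O(\mathcal J/\varepsilon)$. ∎

### A.3 Proof of Corollary 2

Let $v^\star=\sup_{\mathcal A}\min_hr_h(\mathcal A)$. Run the multiplicative weights method of Freund and Schapire (1999) on the worlds for $R=O(\varepsilon^{-2}\log K)$ rounds, so that its average regret for losses in $[0,1]$ is at most $\varepsilon/4$.

In round $j$, use the current weights as the prior $\pi^j$, and let $\mathcal A_j$ be the policy of Theorem 2 with accuracy $\varepsilon/4$. Then $\sum_h\pi^j_h\,r_h(\mathcal A_j)\ge v^\star-\varepsilon/4$. Estimate each $r_h(\mathcal A_j)$ by simulation, and use the estimates as losses. With $\operatorname{poly}(K/\varepsilon)$ simulations, all estimates are within $\varepsilon/8$ with probability at least $1-\varepsilon/4$.

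On that event, the regret bound gives $\frac1R\sum_jr_h(\mathcal A_j)\ge v^\star-3\varepsilon/4$ for every $h$. Running a uniformly random $\mathcal A_j$ therefore earns at least $v^\star-\varepsilon$ in expectation in every world. ∎
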